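# Binding of excitonic complexes of any size in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markvardsen and Johnson modelled a quantum wire by a parabolic well containing impenetrable carriers with inverse-square interactions. From an approximate equal-mass spectrum they inferred that the charged exciton is more strongly bound than the exciton when the ratio $\kappa$ of repulsion to attraction is below 11. Using their measure of binding, we prove that every carrier added to an alternating electron-hole chain strengthens the binding. This holds for all particle numbers, all mass ratios and all charge-symmetric, completely monotone interactions below the collapse threshold, including the Coulomb and gate-screened interactions. For the inverse-square model we find the sharp three-body threshold at every mass ratio. At equal masses it is $(2\pi+3\sqrt3)/(2\pi-3\sqrt3)\approx10.56$, rather than 11. We also extend their closed-form spectrum to any numbers of electrons and holes, as a rigorous lower bound on every level.

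## I. Introduction

Electrons (e) and holes (h) in a semiconductor wire form a hierarchy of complexes: the exciton X, the charged excitons X$^\pm$, the biexciton, and longer chains. Their relative energies determine the order of lines in the optical spectrum. These energies have been studied by tunnelling asymptotics [1] and by accurate three-body numerics [2], and one-dimensional Coulomb molecules have been surveyed numerically [3]. Such calculations treat one complex at a time.

Markvardsen and Johnson [4] sought general trends by extending Calogero's model [5] to unequal couplings. They reduced the equal-mass X$^-$ problem to Heun's equation and replaced one term of the potential by a constant. They measured binding by the *interaction energy* $E_{int}$, the change in the ground-state energy when the interactions are switched on with the carriers kept impenetrable. They left larger complexes open.

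Exact solutions offer little help with larger complexes. The usual multispecies Calogero models contain three-body forces [6]. Even without interactions, four or more impenetrable particles are known to be solvable only for special masses [7]. We therefore use inequalities, and obtain three results which to our knowledge are new.

1. The interaction energy of an alternating chain is strictly subadditive, for every size and mass ratio and for a class of interactions which includes the Coulomb one [Eq. (19)].
2. In the inverse-square model, X$^-$ is more strongly bound than X at all attraction strengths if and only if $\kappa\le\kappa_*$, where $\kappa_*$ is an explicit function of the mass ratio [Eq. (16)].
3. The spectrum of Ref. 4 is the three-body case of a lower bound on all levels of all equal-mass complexes [Eq. (11)].

The first result rests on the fact that an impenetrable neighbour compresses every gap in a chain. Gap monotonicity was found by Tsai [8] for Dyson's Brownian motion, which corresponds to equal masses and has an explicit drift. Sarantsev [9] proved related comparisons for reflected particles. Our drift is not explicit, so we control it by a maximum principle. Parabolic methods for correlation inequalities appear in Refs. 10 and 11.

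## II. Neutral exciton X and alternating chains

Consider $N$ carriers at $x_1<\dots<x_N$, with masses $m_i\in\{m_e,m_h\}$. Write $r_{ij}=|x_i-x_j|$ and $g_k=x_{k+1}-x_k$, and let $\mu$ be the reduced e-h mass. With $\hbar$ and the confinement frequency set to one,

$$H=T+\tfrac12\sum_i m_ix_i^2+U,\qquad U=-\sum_{\rm unlike}v(r_{ij})+\kappa\sum_{\rm like}v(r_{ij}). \tag{1}$$

The sums in $U$ run over pairs. The kinetic energy $T$ has Dirichlet conditions at $g_k=0$, and $H$ is defined by its quadratic form. We assume that

$$v(r)=\int_{(0,\infty)}e^{-sr}\,d\sigma(s),\qquad v(r)\le\frac{q}{4\mu r^2}+\text{const} \tag{2}$$

for a nonzero positive measure $\sigma$ and some $0<q<\frac12$. This class contains every positive multiple of $1/r$ and of the gate-screened interaction

$$r^{-1}-(r^2+d^2)^{-1/2}=\int_0^\infty e^{-sr}\,[1-J_0(sd)]\,ds .$$

The *inverse-square model* is $v=q/(4\mu r^2)$. At equal masses it is the model of Ref. 4, with $q=q_{eh}$ and $\kappa=q_{ee}/q_{eh}$. Charge symmetry means $\kappa=1$.

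We define $E_{int}$ as the ground-state energy of Eq. (1) minus its value at $U=0$. As in Ref. 4, "more strongly bound" means lower $E_{int}$. In the inverse-square model the exciton has relative energies $2n+\lambda+\frac12$ [5], and

$$\lambda=\tfrac12+\tfrac12\sqrt{1-2q},\qquad \Delta=1-\lambda,\qquad \lambda\Delta=q/2,\qquad E_{int}({\rm X})=-\Delta. \tag{3}$$

A *chain* is an ordering in which electrons and holes alternate. We consider any ordering with $\kappa\ge0$ when $m_e=m_h$. For unequal masses we consider chains, with $\kappa\ge1$ if $N\ge4$ and $\kappa\ge0$ otherwise.

None of these systems collapses. On functions of the gaps,

$$T=-\tfrac12\sum_{k,l}\Gamma_{kl}\partial_k\partial_l,\qquad \Gamma_{kk}=\frac1{m_k}+\frac1{m_{k+1}},\qquad \Gamma_{k,k+1}=\Gamma_{k+1,k}=-\frac1{m_{k+1}}, \tag{4}$$

and the other entries of $\Gamma$ vanish. For positive $\Phi$ one has the form inequality $T\ge(T\Phi)/\Phi$. For a chain, $\Phi=\prod g_k^{1/2}$ gives $T\ge\sum_k(8\mu g_k^2)^{-1}$, because the off-diagonal entries of $\Gamma$ are nonpositive. If $\kappa\ge1$ or $N\le3$, summing the alternating series over $j>i$ gives $U\ge-\sum_kv(g_k)$. At equal masses, $\Phi=\prod r_{ij}^{1/2}$ gives the inequality $T\ge\sum_{i<j}(8\mu r_{ij}^2)^{-1}$ of Ref. 12.

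In all cases, therefore, $U\ge-2qT-\text{const}$ with $2q<1$. The operator $H$ has the non-interacting form domain and a discrete spectrum.

At equal masses the chain has the lowest energy among all assignments of $N$ charges $e_i=\pm1$. The argument is of the convexity type used for classical lattices [13]. The charge-dependent part of $U$ is $\frac12(1+\kappa)\sum_{i<j}e_ie_jv(r_{ij})$, and

$$v(r)=\int_0^\infty(\ell-r)_+v''(\ell)\,d\ell,\qquad \sum_{i,j}e_ie_j(\ell-r_{ij})_+=\int Q_\ell(y)^2\,dy,$$

where $Q_\ell(y)$ is the charge in $[y,y+\ell]$. At any fixed positions, alternation gives every $Q_\ell(y)^2$ the least value its parity allows.

## III. Charged exciton X$^-$

We take the inverse-square model with outer carriers of mass $m$ and a central carrier of mass $m_c$. This covers both X$^-$ and X$^+$. Define

$$\cos2\theta=\frac{m}{m+m_c},\qquad p=\frac{\pi}{2\theta}>2,\qquad g_{1,2}=\mu^{-1/2}R\sin(\theta\pm\phi),\quad|\phi|<\theta .$$

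By Eq. (4), $R$ and $\phi$ are polar coordinates for the mass-scaled relative motion. The radial equation gives $E_{rel}=2n+1+b_l$, where $b_l^2$ are the eigenvalues of

$$M=-\partial_\phi^2-\lambda\Delta\,p^2\sec^2p\phi+\lambda\Delta\,w(\phi). \tag{5}$$

Here

$$w=w_0+K\sec^2\phi,\qquad K=\frac{\kappa}{4\sin^2\theta},\qquad w_0=p^2\sec^2p\phi-\csc^2(\theta+\phi)-\csc^2(\theta-\phi). \tag{6}$$

The first two terms of Eq. (5) form a Pöschl-Teller operator, with eigenvalues $p^2(l+\lambda)^2$ and ground state $\cos^\lambda p\phi$.

To control $w$, let

$$f_a(\phi)=(a-\phi)^{-2}+(a+\phi)^{-2}=2\sum_{k\ge0}(2k+1)\,\phi^{2k}a^{-2k-2}.$$

The poles of $w_0$ at $\pm\theta$ cancel, and partial fractions give

$$w_0=\sum_{n\ge1}\sum_\pm\left[f_{(4n\pm1)\theta}-f_{n\pi\pm\theta}\right].$$

Since $4\theta<\pi$, each bracket has nonnegative Taylor coefficients, as does $\sec^2\phi$. Thus $w$ is a power series in $\phi^2$ with nonnegative coefficients on $|\phi|\le\theta$. In particular,

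$$0\le w_0\le w_0(\theta)=\tfrac13(p^2-1)-\csc^22\theta\le\tfrac13(p^2-4). \tag{7}$$

The min-max principle now encloses every level, at every mass ratio:

$$\lambda\Delta\,w(0)\;\le\;b_l^2-p^2(l+\lambda)^2\;\le\;\lambda\Delta\,w(\theta). \tag{8}$$

At equal masses $p=3$ and $w=(1+\kappa)\sec^2\phi$. The two ends of Eq. (8) are then $\gamma$ and $4\gamma/3$, where

$$\gamma=(1+\kappa)\lambda\Delta=\tfrac12(q_{ee}+q_{eh}).$$

The lower end is the approximate spectrum of Ref. 4.

## IV. Complexes with $n_e$ electrons and $n_h$ holes

In this section we take the inverse-square model with unit masses and $N=n_e+n_h\ge3$. Then

$$U=\lambda(\lambda-1)\sum_{i<j}r_{ij}^{-2}+\gamma W,\qquad W=\sum_{\rm like}r_{ij}^{-2}.$$

Let $\bar x$ be the centre of mass and $R^2=\sum_i(x_i-\bar x)^2$. Separating $R$ again gives $E_{rel}=2n+1+b_l$. The numbers $b_l^2$ are the eigenvalues of

$$M=M_C+2\gamma R^2W, \tag{9}$$

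where $M_C$ is Calogero's angular operator plus $(N-3)^2/4$. In one ordering its eigenvalues are $(\beta+d_l)^2$ [5], with

$$\beta=\tfrac12\lambda N(N-1)+\tfrac12(N-3). \tag{10}$$

The sequence $0=d_0\le d_1\le\dots$ lists the integers $3l_3+4l_4+\dots+Nl_N$, $l_k\ge0$, with multiplicity.

Let $P=\binom{n_e}2+\binom{n_h}2$, and let $F_i$ be the sum of $(x_i-x_j)^{-1}$ over the other carriers of the same species. Symmetrizing over pairs and triples gives

$$\sum_i(x_i-\bar x)F_i=P,\qquad\sum_iF_i^2=2W.$$

Hence $2R^2W\ge P^2$ by the Cauchy-Schwarz inequality. By min-max, *every level of every complex, in every ordering, satisfies*

$$E_{rel}(n,l)\ge2n+1+\left[(\beta+d_l)^2+\gamma P^2\right]^{1/2}. \tag{11}$$

For X$^-$ we have $P=1$ and $\beta+d_l=3(l+\lambda)$, which is the formula of Ref. 4.

For a chain we can also bound the ground state from above. Let $\langle\cdot\rangle$ denote the average in Calogero's ground state $\Psi=\prod r_{ij}^\lambda\,e^{-\sum x_i^2/2}$, and put $\mathcal Df=(2\Psi^2)^{-1}\nabla\cdot(\Psi^2\nabla f)$. Then

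$$\mathcal D\ln r_{ij}=\frac{2\lambda-1}{r_{ij}^2}-1-\lambda\sum_{k\ne i,j}\frac1{(x_i-x_k)(x_j-x_k)}.$$

This has zero average, since $2\lambda>1$ makes the boundary terms vanish.

Sum over the $J=\frac12(N-1)(N-2)$ non-adjacent pairs. The three three-body terms of any triple add to zero. What remains of them is therefore minus the terms belonging to the omitted adjacent pairs. This gives

$$\sum_{j\ge i+2}\left\langle\frac{2\lambda-1}{r_{ij}^2}+\frac\lambda{r_{ij}}\left(\frac1{r_{i+1,j}}+\frac1{r_{i,j-1}}\right)\right\rangle=J. \tag{12}$$

The summand is at least $(6\lambda-1)r_{ij}^{-2}$ for $j=i+2$, and at least $(4\lambda-1)r_{ij}^{-2}$ otherwise. Match each like pair $(i,j)$ having $j\ge i+4$ with the closer unlike pair $(i,j-1)$. Together they contribute at least $2(4\lambda-1)r_{ij}^{-2}\ge(6\lambda-1)r_{ij}^{-2}$. Thus $\langle W\rangle\le J/(6\lambda-1)$.

In the state $\Psi$, the radius is independent of the angles and $\langle R^{-2}\rangle=1/\beta$. Since $R^2W$ depends only on the angles, $\langle R^2W\rangle=\beta\langle W\rangle$. Using the angular part of $\Psi$ as a trial function in Eq. (9), we obtain

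$$\gamma P^2\;\le\;b_0^2-\beta^2\;\le\;\frac{2\gamma\beta J}{6\lambda-1},\qquad E_{int}=b_0-\beta-\tfrac12N(N-1)\Delta. \tag{13}$$

These bounds remain close for long chains. For $q=\frac14$ and $\kappa=1$, they place $2E_{rel}/N^2$ between $0.889$ and $0.913$ as $N\to\infty$.

## V. Comparison of energies of X and X$^-$

We return to the setting of Sec. III, where $E_{int}({\rm X}^-)=b_0-p$. The charged exciton is more strongly bound than X precisely when

$$b_0^2<(p-\Delta)^2=p^2\lambda^2+2p(p-1)\lambda\Delta+(p-1)^2\Delta^2. \tag{14}$$

Write $c=\cos p\phi$, and let $\langle\cdot\rangle_\lambda$ be the average on $(-\theta,\theta)$ with weight $c^{2\lambda}$. The trial function $c^\lambda$ gives

$$b_0^2\le p^2\lambda^2+\lambda\Delta\langle w\rangle_\lambda. \tag{15}$$

Define $\kappa_*$ by $\langle w\rangle_1=2p(p-1)$. By Eq. (6),

$$\kappa_*=4\sin^2\theta\;\frac{2\displaystyle\int_0^{2\theta}\frac{\sin^2ps}{\sin^2s}\,ds-\pi}{\displaystyle\int_{-\theta}^{\theta}\frac{\cos^2p\phi}{\cos^2\phi}\,d\phi}. \tag{16}$$

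We claim that *X$^-$ is more strongly bound than X for all $0<q<\frac12$ if and only if $\kappa\le\kappa_*$.*

The function $w$ is bounded and the Pöschl-Teller gap exceeds $2p^2$. Equation (15) is therefore an equality up to $O(\Delta^2)$. If $\kappa>\kappa_*$, it follows that Eq. (14) fails for small $q$.

For the converse it suffices to take $\kappa=\kappa_*$, since $b_0$ increases with $\kappa$. Put $\tilde w=w-w(0)$ and $\Omega=\tilde w(\theta)$. The nonnegative Taylor coefficients give

$$0\le\tilde w\le\Omega\,\phi^2/\theta^2\le\Omega(1-c).$$

Also $\int c^{2\lambda}\ge\int c^2$, and convexity in the exponent gives $c^{2\lambda}-c^2\le2\Delta\,c(1-c)$. Hence

$$\langle w\rangle_\lambda-\langle w\rangle_1\le\frac{\int\tilde w\,(c^{2\lambda}-c^2)}{\int c^2}\le2\Delta\Omega\,\frac{\int c(1-c)^2}{\int c^2}=\left(\frac{40}{3\pi}-4\right)\Delta\Omega<\frac{\Delta\Omega}4. \tag{17}$$

We have $K\le\langle w\rangle_1=2p(p-1)$ and $\tan\theta\le2/p$. With Eq. (7), these give

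$$\Omega\le\tfrac13(p^2-4)+\frac{8(p-1)}p\le4(p-1)(p-2)+4(p-1)=4(p-1)^2 .$$

Thus $\langle w\rangle_\lambda<2p(p-1)+(p-1)^2\Delta$. Equation (15) then implies Eq. (14), which proves the claim.

At equal masses the two integrals in Eq. (16) are $\pi+3\sqrt3/4$ and $\pi-3\sqrt3/2$, so

$$\kappa_*=\frac{2\pi+3\sqrt3}{2\pi-3\sqrt3}\approx10.56. \tag{18}$$

The criterion $\kappa<11$ of Ref. 4 therefore fails in a narrow window at weak coupling. For an infinitely heavy central carrier, $\kappa_*\to2\pi/(4-\pi)\approx7.32$.

At every mass ratio $\kappa_*>7$. Indeed, at $\kappa=\kappa_*$, Eq. (7) gives $K\langle\sec^2\phi\rangle_1\ge2p(p-1)-\frac13(p^2-4)\ge p^2$. Moreover $4\sin^2\theta\ge8/p^2$, and

$$\langle\sec^2\phi\rangle_1\le1+\langle\phi^2/\theta^2\rangle_1=\tfrac43-2/\pi^2<\tfrac87 .$$

## VI. Comparison of energies of larger complexes

We now allow any interaction satisfying Eq. (2). Take $\kappa=1$ with arbitrary masses, or $0\le\kappa\le1$ with equal masses. Cut a chain $AB$ at any gap $g_a$ into chains $A$ and $B$. *Then*

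$$E_{int}(AB)<E_{int}(A)+E_{int}(B). \tag{19}$$

A single carrier has $E_{int}=0$, so each carrier added to a chain strictly increases its binding. The proof has five steps.

**1. Signs of the interaction.** For $\kappa=1$ and $v=e^{-sr}$, the pairs which straddle the gap $g_k$ contribute

$$-\left(e^{sx_k}-e^{sx_{k-1}}+\cdots\right)\left(e^{-sx_{k+1}}-e^{-sx_{k+2}}+\cdots\right)<0$$

to $U$. The derivative $\partial U/\partial g_k$ is $-s$ times this quantity, so it is positive. Both signs survive integration over $\sigma$ and the addition of $-(1-\kappa)\sum_{\rm like}v$.

Let $U'=U_A+U_B$ be the interaction within the two pieces. It is independent of $g_a$, nondecreasing in every gap, and satisfies $U<U'\le0$. Write $E[V]$ for the ground-state energy of the impenetrable $N$-carrier chain with interaction $V$. Taking the ground state for $U'$ as a trial function gives $E[U]<E[U']$. It remains to prove

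$$E[U']-E[0]\le E_{int}(A)+E_{int}(B). \tag{20}$$

**2. Soft walls.** Let the gaps range over $\mathbb R^{N-1}$. Choose a smooth convex function $h$ which vanishes on $[0,\infty)$, is positive elsewhere, and is linear on $(-\infty,-1]$. Then $h'\le0$. For $\Lambda,\epsilon>0$ set $\rho(s)=\epsilon+\epsilon\ln(1+e^{s/\epsilon})$ and

$$V_0=\Lambda\sum_{k\ne a}h(g_k),\qquad V_1=\Lambda h(g_a),\qquad V_2=U'\big(\rho(g_1),\dots,\rho(g_{N-1})\big).$$

These potentials are bounded below, and their derivatives of every positive order are bounded. The potential $V_2$ is bounded and nondecreasing in each gap.

Conjugate the non-interacting oscillator on $\mathbb R^N$ by its Gaussian ground state. On functions of the gaps it becomes $N/2-L$, where

$$L=\tfrac12\sum_{k,l}\Gamma_{kl}\partial_k\partial_l-g\cdot\nabla .$$

For any sum $V$ of the $V_j$, the Feynman-Kac formula gives

$$u_V(t,g):=\ln\big(e^{t(L-V)}1\big)(g)=\ln\mathbb E\exp\left[-\int_0^tV(e^{-s}g+\xi_s)\,ds\right], \tag{21}$$

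where $\xi$ is a Gaussian process which does not depend on $g$. Differentiating under the expectation shows that the $g$-derivatives of $u_V$ of every positive order are bounded on bounded time intervals. Equation (21) also shows that $u_V$ is independent of $g_a$ whenever $V$ is. Finally, $u_V(0,g)=0$ and

$$\partial_tu_V=Lu_V+\tfrac12\nabla u_V\cdot\Gamma\nabla u_V-V. \tag{22}$$

**3. A maximum principle.** Let $L'=L+f\cdot\nabla$ with $f$ bounded. Let $y_1,\dots,y_\nu$ be bounded and continuous on $[0,t_0]\times\mathbb R^{N-1}$, smooth for $t>0$, and zero at $t=0$. Suppose that, wherever $y_i<0$,

$$(\partial_t-L')y_i\ge-C\sum_j\max(-y_j,0). \tag{23}$$

Then all $y_i\ge0$.

To see this, take $\eta=\delta e^{C't}(1+|g|^2)$, with $C'$ so large that $(\partial_t-L')\eta>C\nu\eta$. Suppose that some $y_i+\eta$ reaches zero. Since $\eta$ grows at infinity, there is a first time and a point at which one of these functions vanishes. There $(\partial_t-L')(y_i+\eta)\le0$ and all $y_j\ge-\eta$, which contradicts Eq. (23). Now let $\delta\to0$.

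**4. Compression of the gaps.** Write $u_0=u_{V_0}$ and $L_0=L+(\Gamma\nabla u_0)\cdot\nabla$. Define the matrix $Z=\Gamma\,{\rm Hess}\,u_0$. Differentiating Eq. (22) twice and multiplying by $\Gamma$ gives

$$(\partial_t-L_0)Z=Z^2-2Z-\Gamma\,{\rm Hess}\,V_0 .$$

The Hessian of $V_0$ is diagonal. For $k\ne l$, therefore,

$$(\partial_t-L_0)Z_{kl}=(Z_{kk}+Z_{ll}-2)Z_{kl}+\sum_{j\ne k,l}Z_{kj}Z_{jl}-\Gamma_{kl}\,\partial_l^2V_0 .$$

The last term is nonnegative, because $\Gamma_{kl}\le0$ and $h$ is convex. Since $Z$ is bounded, its off-diagonal entries satisfy Eq. (23). Recalling that $u_0$ is independent of $g_a$, we have

$$Z_{kl}\ge0\quad(k\ne l),\qquad Z_{ka}=0\quad(\text{all }k). \tag{24}$$

Next, for $j=1,2$, put $D_j=u_{V_0+V_j}-u_0$ and $L_j=L_0+(\Gamma\nabla D_j)\cdot\nabla$. Subtracting two copies of Eq. (22) and differentiating once gives

$$(\partial_t-L_j)\nabla D_j=(Z^{\mathsf T}-1)\nabla D_j-\nabla V_j. \tag{25}$$

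For $j=2$, the components of $-\nabla D_2$ satisfy Eq. (23), by Eq. (24) and the monotonicity of $V_2$. Neither $V_0$ nor $V_2$ depends on $g_a$, so

$$\partial_kD_2\le0\quad(\text{all }k),\qquad\partial_aD_2=0. \tag{26}$$

For $j=1$, multiply Eq. (25) by $\Gamma$ and use $\Gamma Z^{\mathsf T}=Z\Gamma$. Because $Z_{ka}=0$, the functions $y_k=-(\Gamma\nabla D_1)_k$ with $k\ne a$ form a closed system:

$$(\partial_t-L_1)y_k=\sum_{l\ne a}Z_{kl}y_l-y_k+\Lambda\Gamma_{ka}h'(g_a).$$

The last term is nonnegative, and the maximum principle gives

$$(\Gamma\nabla D_1)_k\le0\quad(k\ne a). \tag{27}$$

Thus the wall between $A$ and $B$ lowers the drift of every other gap, whatever the masses.

**5. The energies.** Consider

$$G=u_{V_0+V_1+V_2}-u_{V_0+V_1}-u_{V_0+V_2}+u_{V_0},$$

which satisfies $|G|\le2t\sup|V_2|$. With $L'=L_0+\Gamma\nabla(D_1+D_2+G/2)\cdot\nabla$, Eq. (22) gives

$$(\partial_t-L')G=\nabla D_2\cdot\Gamma\nabla D_1 .$$

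The right side is nonnegative by Eqs. (26) and (27). Hence $G\ge0$.

Let $\mathcal E(V)$ be the lowest eigenvalue of $-L+V$. It is isolated and simple, with a positive eigenfunction. The function $e^{t\mathcal E(V)}e^{t(L-V)}1$ therefore converges in the Gaussian $L^2$ space to a positive function. Along a sequence $t\to\infty$ we then have $u_V/t\to-\mathcal E(V)$ almost everywhere, for all four potentials. Consequently

$$\mathcal E(V_0+V_1+V_2)-\mathcal E(V_0+V_1)\le\mathcal E(V_0+V_2)-\mathcal E(V_0). \tag{28}$$

Let $\Lambda\to\infty$. By monotone convergence of forms and compactness of the resolvents [14], the eigenvalues converge to those with Dirichlet walls. On the left all walls are present. On the right the wall at $g_a=0$ is absent, so the Hamiltonian is a sum of independent Hamiltonians for $A$ and $B$.

Finally let $\epsilon\to0$. On the allowed regions $U'\le V_2\le0$, and $V_2\to U'$ pointwise. The energies converge by the variational principle and dominated convergence. Equation (28) becomes Eq. (20), and Eq. (19) is proved.

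**Stronger repulsion.** The restriction $\kappa\le1$ is optimal for the class (2). For $v=e^{-sr}$ and $s\to0$, we have $E_{int}({\rm X})\to-1$ and $E_{int}({\rm X}^-)\to\kappa-2$. Equation (19) therefore fails for small $s$ whenever $\kappa>1$.

The equal-mass inverse-square model tolerates more repulsion: *for $\kappa\le4$, every chain with $N\ge3$ is more strongly bound than X.* Equation (13) and $\lambda/(6\lambda-1)\le\frac14$ give

$$E_{int}\le-(N-1)\Delta+\tfrac14(\kappa-3)J\Delta,$$

which settles $N=3,4$. For $N\ge5$,

$$(6\lambda-1)J-2\beta=\tfrac12(N-2)(N-5)+(2\lambda-1)(N-1)(N-3)\ge0 .$$

With $\gamma\le5\lambda\Delta$ and $5\lambda=(6\lambda-1)+\Delta$, Eq. (13) then yields

$$b_0^2\le\beta^2+2\beta J\Delta+\frac{2\beta J\Delta^2}{6\lambda-1}\le(\beta+J\Delta)^2 .$$

Hence $E_{int}\le-(N-1)\Delta$.

In the other direction, the lower bound in Eq. (13) gives $\liminf_{N\to\infty}2b_0/N^2\ge(\lambda^2+\gamma/4)^{1/2}$. If $\kappa>3+4/\lambda$, this exceeds one, and all sufficiently long chains have positive interaction energy. The largest $\kappa$ up to which every chain is more strongly bound than X, for all $q$, thus lies between 4 and 7. This is well below the three-body value of Eq. (18).

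## VII. Conclusions

The enhanced binding of X$^-$ proposed in Ref. 4 is the first case of a general rule. For charge-symmetric interactions of the form (2), every chain is more strongly bound than its two pieces together, at any mass ratio and any confinement strength. For the inverse-square model we have also determined the exact three-body threshold and bounded the spectra of larger complexes in closed form.

These comparisons concern the interaction energy of impenetrable carriers in a finite wire. They do not assert binding once the confinement is removed. For the inverse-square model, the exact range of $\kappa>1$ in which Eq. (19) holds for all $N$ remains open.
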